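\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Char}{Char}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal Gevrey Regularity with a Drift]{Optimal Gevrey Regularity
for H\"ormander Operators with One Square and a Drift in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
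A real analytic H\"ormander operator $-X_1^2+X_0+c$ in the plane, with
$X_1\neq0$, can be locally reduced to the form
$$
-\partial_x^2+b(x,t)\partial_t+c(x,t),
$$
where $b$ is real and may change sign. We determine its optimal Gevrey
exponent at every point. Let $m$ and $\ell$ be the orders of vanishing of
$b(x,0)$ and $\partial_tb(x,0)$ at $x=0$. The exponent at the origin is
$(m+2)/(\ell+2)$ if this number is larger than $2$ and $\partial_tb(x,0)$
takes negative values arbitrarily near $x=0$. In all other cases it is
$2$, as for the heat operator, and it is exactly in these cases that all
null solutions are analytic in $x$. In particular, an operator and its
transpose can have different optimal exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Result}

Let $X_0$, $X_1$ be real vector fields with real analytic coefficients in
an open set $\Omega\subset\R^2$, and let $c$ be a complex valued real
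analytic function. We study the operator
\begin{equation}\label{eq:Pgen}
P=-X_1^2+X_0+c .
\end{equation}
We assume that $X_1$ has no zeros and that the Lie algebra generated by
$X_0$, $X_1$ has rank two everywhere. Then $P$ is $C^\infty$ hypoelliptic
by H\"ormander's theorem \cite{hormander67}.

Near $p\in\Omega$ choose analytic coordinates $(x,t)$, centered at $p$, in
which $X_1=\partial_x$, and write $X_0=b\partial_t+b_1\partial_x$.
Conjugation by $\exp(\frac12\int_0^xb_1\,dx)$ removes the term
$b_1\partial_x$, so that, with a new $c$,
\begin{equation}\label{eq:P}
P=-\partial_x^2+b(x,t)\partial_t+c(x,t).
\end{equation}
The bracket condition at $p$ means that $b(\cdot,0)\not\equiv0$.

For $b=1$, $c=0$ this is the heat operator, and for $b=x$, $c=0$ it is the
stationary Kolmogorov operator. Equations of this kind which change type
go back to Gevrey \cite{gevrey13}; see also Baouendi and Grisvard
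\cite{bg}. Their regularity is measured in the following classes.

\begin{definition}
Let $s\ge1$. A function $u\in C^\infty(U)$ belongs to $G^s(U)$ if on each
compact subset of $U$ one has $|\partial^\nu u|\le C^{|\nu|+1}\nu!^s$ for
all multi-indices $\nu$ and some $C$. We write
$G^s_0=G^s\cap C_0^\infty$. The operator $P$ is $G^s$ hypoelliptic in
$\Omega$ if, for every open $U\subset\Omega$ and every
$u\in\mathcal D'(U)$, $Pu\in G^s(U)$ implies $u\in G^s(U)$.
\end{definition}

Where $b\ne0$ the operator is forward or backward parabolic, and the
following fact is classical (Gevrey \cite{gevrey18}; it is also the case
$\rho=\frac12$, $\delta=0$ of the hypoellipticity theorem of \cite{hmm}):
\begin{equation}\label{eq:classical}
P\text{ is }G^s\text{ hypoelliptic in }\{b\neq0\}\text{ for every }s\ge2 .
\end{equation}
The question is what happens at the zeros of $b$. The characteristic set
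does not see them, since $\Char(P)=\{\xi=0,\ \tau\neq0\}$ for every $b$.

This question belongs to the general problem of finding the optimal Gevrey
exponent of a H\"ormander operator. Derridj and Zuily \cite{dz} proved
Gevrey hypoellipticity for large $s$ by means of subelliptic estimates; see
also Derridj \cite{derridj}. If $b(\cdot,0)$ vanishes to order $m$, the
exponents provided by these general results are at least $m+2$, the
weighted length of the brackets that are needed. Optimal exponents have
been found for particular families of operators, for example in
\cite{okaji}, \cite{gpy}, \cite{christ97} and \cite{matsuzawa}. In two
variables most of the work concerns sums of squares without a drift; we
mention \cite{metivier}, \cite{christ96}, \cite{bt}, \cite{chinni} and the
recent paper \cite{bm26}. To our knowledge the optimal exponent of
\eqref{eq:Pgen} was not known. We determine it with no further assumption
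on the vector fields.

Write $b_t=\partial_tb$ and
\begin{equation}\label{eq:ml}
b(x,0)=\alpha x^m+O(x^{m+1}),\qquad
b_t(x,0)=\beta x^\ell+O(x^{\ell+1}),\qquad \alpha\beta\ne0 ,
\end{equation}
with $\ell=\infty$ if $b_t(\cdot,0)\equiv0$.

\begin{definition}
The point $p$ is \emph{exceptional} if $m>2\ell+2$ and, in addition, $\ell$
is odd or $\beta<0$. We put
$$
s(p)=\frac{m+2}{\ell+2}\quad\text{if $p$ is exceptional},\qquad
s(p)=2\quad\text{otherwise}.
$$
\end{definition}

\begin{theorem}\label{th:main}
Let $P$ be as in \eqref{eq:Pgen} and let $p\in\Omega$.
\begin{itemize}
\item[(i)] If $s\ge s(p)$ and $u$ is a distribution such that $Pu\in G^s$
near $p$, then $u\in G^s$ near $p$.
\item[(ii)] There is a smooth solution of $Pu=0$ near $p$ which is not of
class $G^s$ in any neighborhood of $p$, for any $s<s(p)$.
\end{itemize}
Hence $P$ is $G^s$ hypoelliptic in $\Omega$ if and only if
$s\ge\sup_{p\in\Omega}s(p)$.
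\end{theorem}

It follows that $s(p)$ does not depend on the coordinates. The theorem also
decides when another classical property of the heat equation, analyticity
in the space variable, survives the degeneration.

\begin{corollary}\label{cor:x}
The point $p$ is not exceptional if and only if every solution of $Pu=0$
near $p$ satisfies $|X_1^ku|\le C^{k+1}k!$, $k\geq0$, in a neighborhood of
$p$.
\end{corollary}

Let us comment on the statement. Exceptional points are isolated (Lemma
\ref{lem:isolated}). There are none if $b\ge0$, however degenerate $b$ may
be, because then $b_t^2\le Cb$ and so $m\le2\ell$. One always has
$s(p)\le\max\{2,(m+2)/2\}$, and every rational number $\ge2$ occurs as
$s(p)$. The simplest examples showing the role of the sign are
$$
P_\pm=-\partial_x^2\pm(x^3+t)\partial_t .
$$
The optimal exponent at the origin is $2$ for $P_+$ and $5/2$ for $P_-$.
The two operators are built from the same vector fields up to a sign, and
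each is the transpose of the other up to a constant term. Thus, in the
presence of a drift, no criterion that involves only the vanishing of
Poisson brackets can give the optimal exponent.

Two related questions are not treated here. We say nothing about points
where $X_1$ vanishes, nor about operators with a drift and two or more
squares.

We now describe the proof. Conjugating $P$ by a weight
$e^{\phi(D_t)}$ and freezing $t$ and its dual variable $\tau$, one obtains
the ordinary differential operator
\begin{equation}\label{eq:H}
H(t,\tau,\mu)=-\partial_x^2+i\tau b(x,t)+\mu\,b_t(x,t),
\qquad\mu=\tau\phi'(\tau).
\end{equation}
Only exponents $s\ge2$ can occur, so that $|\mu|\le C|\tau|^{1/2}$. In this
range the higher $t$-derivatives of $b$ contribute bounded operators. This
is why two orders of vanishing suffice to describe the answer.

In Section \ref{sec:b} we compare $b_t$ with the natural length scale of
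the potential $\tau b$, a variant of the scale used by Fefferman and Phong
\cite{fefferman} and by Shen \cite{shen}. In Section \ref{sec:ode} we
deduce uniform estimates for $H$, and in Section \ref{sec:pde} we transfer
them to functions of two variables. Part (i) follows in Section
\ref{sec:reg} by induction on the number of $t$-derivatives.

Part (ii) is proved in Section \ref{sec:end}. At an exceptional point a
rescaling of $H$ converges to the complex anharmonic oscillator
\begin{equation}\label{eq:model}
\cH(z)=-\partial_y^2+i\alpha y^m+z\beta y^\ell ,
\end{equation}
which has a kernel for some $z$ with $\re z>0$. The mechanism by which an
eigenvalue of an oscillator limits the decay along the cotangent fiber over
a single point is that of M\'etivier \cite{metivier} and, for anharmonic
oscillators, of Bove and Mughetti \cite{bm21}. Those papers construct a
singular solution from a formal series. We argue indirectly, following the
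scheme of Christ \cite{christ96}: we solve the equation with an oscillating
right hand side, rescale, and contradict the non-invertibility of $\cH(z)$.

Three auxiliary results are collected in the appendices. They concern the
eigenvalues of \eqref{eq:model}, the Cauchy problem in the variable $x$,
and conjugation by Gevrey weights.

\section{Pointwise Estimates of the Coefficient $b$}\label{sec:b}

From now on $p$ is the origin, $P$ is given by \eqref{eq:P}, and
$s_0=s(p)$. The letter $C$ denotes positive constants that may change from
line to line. Set
$$
q=\frac1{m+2},\qquad \ell_*=\min\Big\{\ell,\frac m2-1\Big\},\qquad
\gamma=(\ell_*+2)q .
$$
Then $0<\gamma\le\frac12$ and $1-\gamma=(m-\ell_*)q$. We have
$\gamma=1/s_0$ unless
\begin{equation}\label{eq:good}
m>2\ell+2,\qquad \ell\text{ is even},\qquad\beta>0 .
\end{equation}

We choose first $r\le\frac14$ and then $T\le r$ sufficiently small. In case
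\eqref{eq:good} we require that $b_t(x,0)\ge0$ for $|x|\le r$. By the
preparation theorem,
\begin{equation}\label{eq:factor}
b(x,t)=e(x,t)\prod_{j=1}^m(x-\zeta_j(t)),\qquad |x|\le2r,\quad|t|\le T,
\end{equation}
where $e$ is analytic and has no zeros, and $|\zeta_j|\le r/4$. On either
side of $t=0$ the $\zeta_j$ are convergent Puiseux series without constant
term. For small $T$ we have
\begin{equation}\label{eq:roots}
|t\zeta_j'(t)|\le C|\zeta_j(t)|,\qquad
|\zeta_j(t)|\le C|t|^{1/(m-\ell_*)} .
\end{equation}
The first bound holds for any Puiseux series. For the second, Taylor's
formula in $t$ shows that a nonzero root satisfies
$|\zeta_j|^m\le C(|t||\zeta_j|^{\ell_*}+t^2)$, and we have
$2(m-\ell_*)\ge m$.

\begin{lemma}\label{lem:isolated}
If $T$ is small, no point of $[-r,r]\times[-T,T]$ other than the origin is
exceptional.
\end{lemma}

\begin{proof}
Points where $b\neq0$ are not exceptional, and the origin is the only zero
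of $b$ on $t=0$. For small $t\ne0$ the $\zeta_j$ are analytic, and any two
of them are either different or locally identical. Near a zero of
multiplicity $k\geq1$ in $x$ we thus have $b=(x-\zeta(t))^k\tilde e$ with
$\zeta$, $\tilde e$ analytic. Then $b_t$ vanishes to order at least $k-1$
in $x$, and $k\le2(k-1)+2$.
\end{proof}

For real $x$, $|t|\le T$ and $|\tau|\ge r^{-m-2}$, define
$\rho=\rho(x,t,\tau)>0$ by
\begin{equation}\label{eq:rho}
|\tau|\rho^2B=1,\qquad B=\prod_{j=1}^m\big(|x-\zeta_j(t)|+\rho\big).
\end{equation}
Since $\rho^2B$ is increasing in $\rho$ and $B\ge\rho^m$, the triangle
inequality gives
\begin{equation}\label{eq:rholip}
\rho\le|\tau|^{-q}\le r,\qquad
|\rho(x,t,\tau)-\rho(x',t,\tau)|\le|x-x'| .
\end{equation}
By \eqref{eq:factor}, for $|x|\le2r$,
\begin{equation}\label{eq:bB}
|b|+\rho|\partial_xb|\le CB .
\end{equation}

\begin{lemma}\label{lem:b}
The following statements hold for $|x|\le r$, $|t|\le T$ and
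$|\tau|\ge r^{-m-2}$.
\begin{itemize}
\item[(a)] $|\tau|^{2q}+|\tau b|+|\tau|^\gamma|b_t|\le C\rho^{-2}$.
\item[(b)] $|\tau|^{1/s_0}\,b_t\ge-C\rho^{-2}$.
\item[(c)] For every $\eps>0$ there is $K$ such that, if $|\tau|\ge K$ and
$|\tau|^\gamma|b_t|>\eps\rho^{-2}$, then $|x|\le K|\tau|^{-q}$ and
$|t|\le K|\tau|^{\gamma-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=|x|+\rho\le1$. We have two bounds for $b_t$:
\begin{equation}\label{eq:two}
|b_t|\le C(R^{\ell_*}+|t|),\qquad |t\,b_t|\le C\,\frac R\rho\,B .
\end{equation}
The first follows from \eqref{eq:ml}. For the second, differentiate
\eqref{eq:factor} and use
$$
|t\zeta_j'|\le C\big(|x|+|x-\zeta_j|\big)
\le C\,\frac R\rho\,\big(|x-\zeta_j|+\rho\big).
$$

Let $\Theta=\rho^2|\tau|^\gamma|b_t|=\rho^{2-2\gamma}B^{-\gamma}|b_t|$. By
\eqref{eq:roots} there is $\eps_1\in(0,1)$ such that
$|t|\le\eps_1R^{m-\ell_*}$ implies $|\zeta_j|\le R/2$ for all $j$. In this
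region $B\ge(R/2)^m$ and $|b_t|\le CR^{\ell_*}$. Since
$\ell_*-m\gamma=2\gamma-2$, we get there
$$
\Theta\le C(\rho/R)^{2-2\gamma}.
$$
If $|t|>\eps_1R^{m-\ell_*}$, take the geometric mean of the bounds
\eqref{eq:two} with exponents $1-\gamma$ and $\gamma$. Since
$(\ell_*+2)(1-\gamma)=\gamma(m-\ell_*)$, we obtain
$$
\Theta\le C\Big(\frac\rho R\Big)^{2-3\gamma}
\Big(\frac{R^{m-\ell_*}}{|t|}\Big)^{\gamma}
+C\rho^{2-3\gamma}R^\gamma|t|^{1-2\gamma}.
$$
As $\gamma\le\frac12$, in both regions
\begin{equation}\label{eq:Theta}
\Theta\le C\Big(\frac\rho R\Big)^{1/2}
\min\Big\{1,\frac{R^{m-\ell_*}}{|t|}\Big\}^{\gamma}+C\rho^{1/2}.
\end{equation}
Together with \eqref{eq:rholip} and \eqref{eq:bB}, this proves (a). If
$\Theta>\eps$ and $|\tau|$ is large, \eqref{eq:Theta} forces
$R\le C_\eps\rho\le C_\eps|\tau|^{-q}$ and $|t|\le C_\eps R^{m-\ell_*}$.
This proves (c).

Statement (b) is contained in (a) unless \eqref{eq:good} holds. In that
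case $s_0=2$ and $b_t(x,0)\ge0$. At a point where $b_t<0$ we therefore have
$|b_t|\le C|t|$, and by \eqref{eq:two}
$$
\rho^4|\tau|\,b_t^2=\frac{\rho^2b_t^2}{B}
\le C\,\frac{\rho^2|t\,b_t|}{B}\le C\rho R\le C. \qedhere
$$
\end{proof}

\section{Estimates for an Ordinary Differential Operator}\label{sec:ode}

Let $I=(-r,r)$. In this section $\|\cdot\|$ is the norm of $L^2(I)$, and
$H=H(t,\tau,\mu)$ is the operator \eqref{eq:H} with $|t|\le T$,
$|\tau|\ge r^{-m-2}$ and $\mu\in\R$. We write $a_-=\max\{-a,0\}$.

\begin{lemma}\label{lem:ode}
There is $C$, independent of $t$, $\tau$, $\mu$, such that for
$v\in C_0^\infty(I)$
$$
\|v'\|^2+\|v/\rho\|^2\le C\|\rho Hv\|^2+C\int(\mu b_t)_-|v|^2\,dx .
$$
\end{lemma}

\begin{proof}
Let $\kappa=\rho^2\tau b$. By \eqref{eq:rholip} and \eqref{eq:bB},
$|\kappa|\le C$ and $|\kappa'|\le C/\rho$ almost everywhere. Put
$$
D=\|v'\|^2,\qquad S=\|\kappa v/\rho\|^2,\qquad N=\|v/\rho\|^2 .
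$$
We first show that
\begin{equation}\label{eq:FP}
N\le C(D+S).
\end{equation}
For $x\in\bar I$ let $J$ be the open interval of center $x$ and length
$\rho(x)$. On $J$ we have $\frac12|J|\le\rho\le\frac32|J|$. The points
$y\in J$ with $|y-\zeta_j|\ge|J|/(4m+4)$ for all $j$ fill at least half of
$J$, and at such points
$$
|\kappa|=|e|\prod_j\frac{|y-\zeta_j|}{|y-\zeta_j|+\rho}\ge C^{-1}.
$$
Poincar\'e's inequality then gives
$\int_J|v|^2\le C|J|^2\int_J|v'|^2+C\int_J|\kappa v|^2$. Divide by $|J|^2$
and sum over a finite cover of $\bar I$ by such intervals in which no point
is covered more than twice. This yields \eqref{eq:FP}.

An integration by parts gives
$$
\re\jp{Hv,(1+i\eps\kappa)v}
=D+\eps S+\int\mu b_t|v|^2\,dx+\eps\im\int\kappa'v'\bar v\,dx .
$$
By \eqref{eq:FP}, the last term has modulus at most
$C\eps\sqrt{DN}\le C\eps(D+\sqrt{DS})$. This is at most
$\frac12(D+\eps S)$ for a small fixed $\eps$. Hence
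$$
D+N\le C\|\rho Hv\|\sqrt N+C\int(\mu b_t)_-|v|^2\,dx ,
$$
and the lemma follows.
\end{proof}

Suppose that the origin is exceptional. Let
$$
\cV=\{v\in H^1(\R)\ :\ |y|^{m/2}v\in L^2(\R)\},
$$
and let $\Sigma$ be the set of $z\in\C$ for which the operator $\cH(z)$ in
\eqref{eq:model} annihilates a nonzero element of $\cV$. By Proposition
\ref{prop:eig}, $\Sigma$ is discrete. We call $M>0$ \emph{admissible} if
the line $\re z=M$ does not meet $\Sigma$. This excludes only countably
many values of $M$.

\begin{proposition}\label{prop:ode}
There is $\eps_0>0$ such that the estimate
\begin{equation}\label{eq:ode}
\|v'\|+\|v/\rho\|\le C\|\rho\,H(t,\tau,\mu)v\|,\qquad v\in C_0^\infty(I),
\end{equation}
holds for large $|\tau|$, uniformly in $t$, $\tau$, $\mu$, in each of the
following cases:
\begin{itemize}
\item[(a)] $0\le\mu\le\eps_0|\tau|^{1/s_0}$;
\item[(b)] $M>0$ is fixed, $T/2\le|t|\le T$ and
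$0\le\mu\le M|\tau|^\gamma$;
\item[(c)] the origin is exceptional, $M$ is a fixed admissible number, and
$\mu=M|\tau|^\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
In cases (a) and (b) the last term in Lemma \ref{lem:ode} is absorbed by
means of parts (b) and (c) of Lemma \ref{lem:b}, respectively.

Consider (c), where $\ell_*=\ell$ and $\gamma<\frac12$. By complex
conjugation we may take $\tau>0$. If the estimate fails, there are
$\tau_n\to\infty$, $t_n$ and $v_n$ with
$$
\|v_n'\|^2+\|v_n/\rho\|^2=1,\qquad\|\rho Hv_n\|\to0 .
$$
By Lemmas \ref{lem:ode} and \ref{lem:b} there is $K$ such that, for large
$n$,
\begin{equation}\label{eq:core}
|t_n|\le K\tau_n^{\gamma-1},\qquad
\int_{|x|\le K\tau_n^{-q}}|v_n/\rho|^2\,dx\ge C^{-1}.
\end{equation}
We may assume that $\tau_n^{1-\gamma}t_n\to\eta\in\R$. Put
$$
x=\tau_n^{-q}y,\qquad w_n(y)=\tau_n^{q/2}v_n(x),\qquad
\rho_n(y)=\tau_n^q\rho(x,t_n,\tau_n).
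$$
Then $\|w_n'\|^2+\|w_n/\rho_n\|^2=1$ and $\rho_n\le1$. Moreover
$$
\rho_n^2\prod_j\big(|y-\tau_n^q\zeta_j(t_n)|+\rho_n\big)=1,
$$
and $\tau_n^q\zeta_j(t_n)$ is bounded by \eqref{eq:roots}. Hence the
$\rho_n$ are uniformly bounded below on compact sets.

A subsequence of $w_n$ converges weakly in $H^1(\R)$ and locally uniformly.
Its limit $w$ is not zero, by \eqref{eq:core}. Locally uniformly in $y$,
$$
\tau_n^{1-2q}\,b(x,t_n)\to\alpha y^m+\eta\beta y^\ell,\qquad
\tau_n^{\gamma-2q}\,b_t(x,t_n)\to\beta y^\ell .
$$
Therefore $\cH(M+i\eta)w=0$. Lemma \ref{lem:b}(a) and Fatou's lemma give
$\int|\alpha y^m+\eta\beta y^\ell||w|^2dy<\infty$, so that $w\in\cV$. Thus
$M+i\eta\in\Sigma$, which contradicts the admissibility of $M$.
\end{proof}

\section{Sobolev Type Estimates in Two Variables}\label{sec:pde}

We first extend the coefficients to all real $t$. Choose an odd function
$\theta$ with $\theta'\in G_0^{3/2}((-T,T))$, $0\le\theta'\le1$, and
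$\theta'=1$ on $[-T/2,T/2]$. Replace $b(x,t)$, $c(x,t)$ by
$b(x,\theta(t))$, $c(x,\theta(t))$. This does not change $P$ in
$$
Q=I\times(-T/2,T/2).
$$
The operator $H(t,\tau,\mu)$ of the new coefficient is the operator
$H(\theta(t),\tau,\theta'(t)\mu)$ of the old one. Hence \eqref{eq:ode}
holds for all $t\in\R$ in cases (a) and (c) of Proposition \ref{prop:ode};
in case (c) one uses (b) for $|t|\ge T/2$. Lemma \ref{lem:b}(a) also
remains true.

From now on $\|\cdot\|$ is the norm of $L^2(I\times\R)$, and
$D_t=-i\partial_t$. We denote by $\cE$ the space of functions in
$H^\infty(\R^2)$ that vanish for $x$ outside a compact subset of $I$.

Take a smooth partition $\sum\psi_\lambda(\tau)^2=1$, where
$\lambda=1,2,4,\dots$, the function $\psi_1$ is supported in $|\tau|\le2$,
and for $\lambda\ge2$ the function $\psi_\lambda(\tau)=\psi(\tau/\lambda)$
is supported in $\lambda/2\le|\tau|\le2\lambda$. Set
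$v_\lambda=\psi_\lambda(D_t)v$ and
$$
\omega_\lambda(x,t)=\big(\lambda^{2q}+\lambda|b|+\lambda^\gamma|b_t|\big)^{1/2},
\qquad
\|v\|_\pm^2=\sum_\lambda\|\omega_\lambda^{\pm1}v_\lambda\|^2 .
$$
Since $\lambda^q\le\omega_\lambda\le C\lambda^{1/2}$, we have
\begin{equation}\label{eq:norms}
\begin{gathered}
\|v\|_-\le\|v\|\le\|v\|_+\le C(\|v\|+\|\partial_tv\|),\\
\|\jp{D_t}^qv\|\le C\|v\|_+,\qquad\|v\|_-\le C\|\jp{D_t}^{-q}v\| .
\end{gathered}
\end{equation}

If $h\in C_0^\infty(\R)$ and $g$ is Lipschitz continuous in $t$, Young's
inequality applied to the kernels gives the usual commutator bounds
\begin{equation}\label{eq:comm}
\lambda\big\|[h(D_t/\lambda),g]\big\|
+\big\|[h(D_t/\lambda),g]\partial_t\big\|\le C_h\sup|\partial_tg| .
\end{equation}

\begin{lemma}\label{lem:bdt}
For $v\in\cE$ we have $\|b\,\partial_tv\|_-\le C\|v\|_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and the bound $|b|\le\omega_\lambda^2/\lambda$,
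$$
\|\omega_\lambda^{-1}(b\,\partial_tv)_\lambda\|
\le\|\omega_\lambda\lambda^{-1}\partial_tv_\lambda\|+C\lambda^{-q}\|v\| .
$$
We can write $\lambda^{-1}\partial_tv_\lambda=h(D_t/\lambda)v_\lambda$ with
a fixed $h\in C_0^\infty$. Since
$|\partial_t\omega_\lambda|\le C\lambda^{1-q}$, the bound \eqref{eq:comm}
shows that the first term on the right is at most
$C\|\omega_\lambda v_\lambda\|$. Now square and sum over $\lambda$.
\end{proof}

We consider operators
$$
L=L_0+E,\qquad L_0=-\partial_x^2+b\,\partial_t+b_t\,\mu(D_t),
$$
where $E$ is a fixed bounded operator on $L^2$, in the following two
situations.
\begin{itemize}
\item[(I)] The function $\mu$ is a constant $k\ge0$. We put
$\Lambda=\Lambda_0(1+k)^{s_0}$.
\item[(II)] The origin is exceptional, $\mu$ is smooth and real, and
$\mu(\tau)=M|\tau|^\gamma$ for $|\tau|\ge1$, with $M$ admissible. We put
$\Lambda=\Lambda_0$.
\end{itemize}
Let $\Pi$ be the projection onto the frequencies $|\tau|\le2\Lambda$.

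\begin{proposition}\label{prop:pde}
There are constants $\Lambda_0$ and $C$, independent of $k$ in case
\textup{(I)}, such that
\begin{equation}\label{eq:pde}
\|v\|_+\le C\big(\|Lv\|_-+\Lambda^{1/2}\|\Pi v\|\big),\qquad v\in\cE .
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda\ge\Lambda$, $w=v_\lambda$ and $\omega=\omega_\lambda$. We
claim that, if $\Lambda_0$ is large,
\begin{equation}\label{eq:dyadic}
\|\omega w\|\le C\|\omega^{-1}L_0w\| .
\end{equation}

Choose a Schwartz function $g$ with $\int|g|^2=1$ and $\hat g$ supported in
$[-1,1]$. Put $\delta=\lambda^{q-1}$ and
$g_a(t)=\delta^{-1/2}g((t-a)/\delta)$ for $a\in\R$. Denote by $L^a$ and
$\omega^a$ the operator $L_0$ and the function $\omega$ with $t$ frozen at
$a$ in the coefficients. The $t$-spectrum of $g_aw$ lies in
$\lambda/4\le|\tau|\le4\lambda$. For these $\tau$ the estimate
\eqref{eq:ode} holds with $\mu=\mu(\tau)$, and $\omega\le C/\rho$ by Lemma
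\ref{lem:b}(a). Plancherel's theorem gives
\begin{equation}\label{eq:frozen}
\|\omega^ag_aw\|\le C\|(\omega^a)^{-1}L^a(g_aw)\| .
\end{equation}

We now take the $L^2$ norm with respect to $a$. Since
$|\partial_t\omega^2|\le C\lambda$ and $\lambda\delta\le\omega^2$,
\begin{equation}\label{eq:temperate}
\big(\omega(x,t)/\omega(x,a)\big)^{\pm2}\le C\big(1+|t-a|/\delta\big).
\end{equation}
Hence the left hand side of \eqref{eq:frozen} contributes at least
$C^{-1}\|\omega w\|$. On the right hand side write
$$
L^a(g_aw)=g_aL_0w+g_a(L^a-L_0)w+b(x,a)g_a'w+b_t(x,a)[\mu(D_t),g_a]w .
$$

The first term contributes at most $C\|\omega^{-1}L_0w\|$, by
\eqref{eq:temperate}.

The coefficients of $L^a-L_0$ are $O(|t-a|)$, and
$\|\partial_tw\|+\|\mu(D_t)w\|\le C\lambda\|w\|$. So the second term
contributes at most
$C\lambda^{-q}\delta\lambda\|w\|\le C\lambda^{-q}\|\omega w\|$.

Since $|b(x,a)|\le(\omega^a)^2/\lambda$, the third term contributes at most
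$C(\lambda\delta)^{-1}\|\omega w\|=C\lambda^{-q}\|\omega w\|$.

The fourth term vanishes in case (I). In case (II) we may replace
$\mu(D_t)$ by $\lambda^\gamma h(D_t/\lambda)$ with a fixed
$h\in C_0^\infty$. Let $\check h$ be the inverse Fourier transform of $h$.
Using $\lambda^\gamma|b_t(x,a)|\le(\omega^a)^2$ and \eqref{eq:temperate},
we see that this term, divided by $\omega^a$, is pointwise at most
$$
C\int\lambda|\check h(\lambda(t-t'))|\,
\Big(1+\frac{|t'-a|}\delta\Big)^{1/2}|g_a(t')-g_a(t)|\,
|(\omega w)(x,t')|\,dt' .
$$
The $L^2(da)$ norm of the product of the two factors containing $a$ is at
most $Cd(1+d)^{1/2}$, where $d=|t-t'|/\delta$. By the inequalities of
Minkowski and Young, the contribution is again at most
$C(\lambda\delta)^{-1}\|\omega w\|$.

The last three contributions are absorbed for large $\Lambda_0$, and
\eqref{eq:dyadic} follows.

For $\lambda\ge\Lambda$ the multiplier $\mu(\tau)/(\lambda+i\tau)$ is
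uniformly bounded. Hence \eqref{eq:comm} gives
$\|L_0v_\lambda-(Lv)_\lambda\|\le C\|v\|$. Summing \eqref{eq:dyadic}, we
find
$$
\sum_{\lambda\ge\Lambda}\|\omega_\lambda v_\lambda\|^2
\le C\|Lv\|_-^2+C\Lambda^{-2q}\|v\|^2 .
$$
The terms with $\lambda<\Lambda$ add up to at most $C\Lambda\|\Pi v\|^2$.
As $\|v\|\le\|v\|_+$, we obtain \eqref{eq:pde} after enlarging $\Lambda_0$.
\end{proof}

\section{Proof of the Gevrey Regularity}\label{sec:reg}

We prove Theorem \ref{th:main}(i). Let $s\ge s_0$ and $Pu\in G^s$ near the
origin, so that $u$ is smooth there. Take $r$, $T$ so small that
$Pu\in G^s$ near $\bar Q$. Since $b\ne0$ for $r/2\le|x|\le r$, the function
$u$ is of class $G^s$ in that region by \eqref{eq:classical}. We may
therefore multiply $u$ by a function in $G_0^s(I)$ equal to $1$ on
$[-r/2,r/2]$. After this, $u$ has compact support in $x$, and $f=Pu$ is
still of class $G^s$.

Let $\chi\in G_0^s((-T/2,T/2))$ be equal to $1$ near $t=0$. For
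$j,k\geq0$ put
$$
v_{j,k}=\chi^{(j)}(t)\,\partial_t^ku,\qquad n=j+k,\qquad
a_{j,k}=\frac{\|v_{j,k}\|_+}{n!^s} .
$$
We claim that there is $C_1\ge1$ such that
\begin{equation}\label{eq:rec}
a_{j,k}\le C_1^{n+1}
+C_1\sum_{i=1}^k\big(a_{j+i,k-i}+C_1^i\,a_{j,k-i}\big).
\end{equation}

For $k=0$ this follows from \eqref{eq:norms}. For $k\ge1$ we apply
\eqref{eq:pde} to $v_{j,k}$, in case (I) with $L=P+kb_t$. Leibniz' formula
gives
\begin{equation}\label{eq:leibniz}
Lv_{j,k}=\chi^{(j)}\partial_t^kf+b\,v_{j+1,k}
-\sum_{i=1}^k\Big[\binom k{i+1}\partial_t^{i+1}b
+\binom ki\partial_t^ic\Big]v_{j,k-i}.
\end{equation}

The first term on the right has $L^2$ norm at most $C^{n+1}n!^s$.

For the second term we use the identity
$$
v_{j+1,k}=\sum_{i=1}^k(-1)^{i-1}\partial_tv_{j+i,k-i}+(-1)^kv_{n+1,0} .
$$
By Lemma \ref{lem:bdt} it implies
$$
\|b\,v_{j+1,k}\|_-\le C\sum_{i=1}^k\|v_{j+i,k-i}\|_++C^{n+1}n!^s .
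$$

The coefficients are analytic near $\bar I\times\operatorname{supp}\chi$,
and $s\ge2$. Hence the square bracket in \eqref{eq:leibniz} has modulus at
most
$$
C^{i+1}\Big(\frac{k!}{(k-i)!}\Big)^2
\le C^{i+1}\Big(\frac{n!}{(n-i)!}\Big)^s .
$$

It remains to estimate the low frequencies. We have
$$
v_{j,k}=\sum_{i=0}^k(-1)^i\binom ki\partial_t^{k-i}\big(\chi^{(j+i)}u\big).
$$
Since $\Lambda\le\Lambda_0(1+k)^s$ and $(1+k)^{k-i}\le e^{k+1}(k-i)!$, it
follows that
$$
\Lambda^{1/2}\|\Pi v_{j,k}\|
\le\Lambda^{1/2}\sum_{i=0}^k\binom ki(2\Lambda)^{k-i}C^{j+i+1}(j+i)!^s
\le C^{n+1}n!^s .
$$
These four bounds prove \eqref{eq:rec}.

Induction on $k$, for all $j$ at once, now gives
$a_{j,k}\le2C_1^{n+1}(4C_1+1)^k$. In particular, in a neighborhood $U$ of
the origin,
\begin{equation}\label{eq:tder}
\|\partial_t^ku\|_{L^2(U)}\le C^{k+1}k!^s,\qquad k\ge0 .
\end{equation}
Thus $|\tau|^k|\widehat{\varphi u}(\xi,\tau)|\le C^{k+1}k!^s$ for every
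$\varphi\in G_0^s(U)$, so the Gevrey wave front set $WF_s(u)$ lies in
$\{\tau=0\}$ over $U$. On the other hand
$WF_s(u)\subset WF_s(Pu)\cup\Char(P)$ by
\cite[Theorem 8.6.1]{hormanderI}, so it also lies in $\{\xi=0\}$. It is
therefore empty, and $u\in G^s(U)$. \qed

\section{End of the Proof}\label{sec:end}

We prove Theorem \ref{th:main}(ii). Suppose first that the origin is not
exceptional. Apply Lemma \ref{lem:cauchy} to $g=g(t)$, where
$g(t)=e^{-1/t}$ for $t>0$ and $g(t)=0$ for $t\le0$. This function is of
class $G^2$, and of no class $G^s$ with $s<2$ near $0$. We obtain a
solution of $Pw=0$ with $w(0,t)=g(t)$, as required.

Now let the origin be exceptional, so that $\gamma=1/s_0<\frac12$. Arguing
by contradiction, we assume that
\begin{equation}\label{eq:absurd}
\text{every solution of $Pu=0$ near $0$ is $G^s$ near $0$ for some $s<s_0$.}
\end{equation}
By Proposition \ref{prop:eig} there is $z_0\in\Sigma$ with $\re z_0>0$. Fix
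an admissible $M>\re z_0$ and a smooth even function $\phi\ge0$ such that
\begin{equation}\label{eq:phi}
\phi(\tau)=M\gamma^{-1}|\tau|^\gamma,\qquad|\tau|\ge1 .
\end{equation}
Let $Q_0\subset Q$ be a closed rectangle with the origin in its interior.
We take $r$ so small that the Poincar\'e inequality in $x$ gives
\begin{equation}\label{eq:accretive}
\re\jp{P^*\varphi,\varphi}\ge\|\varphi\|^2,\qquad\varphi\in C_0^\infty(Q).
\end{equation}

\begin{lemma}\label{lem:solve}
Assume \eqref{eq:absurd}. For every $f\in G_0^2$ supported in $Q_0$ there
is $U\in C_0^\infty(Q)$ such that $PU=f$ near $Q_0$ and
\begin{equation}\label{eq:both}
\|\jp{D_t}^qe^{j\phi(D_t)}U\|\le C\|\jp{D_t}^{-q}e^{j\phi(D_t)}f\|,
\qquad j=0,1,
\end{equation}
with $C$ independent of $f$.
\end{lemma}

\begin{proof}
The adjoint $P^*$ has the form \eqref{eq:P}, with $-b$ in place of $b$.
Proposition \ref{prop:pde} with $k=0$, together with \eqref{eq:accretive},
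gives $\|\jp{D_t}^q\varphi\|\le C\|P^*\varphi\|$ for
$\varphi\in C_0^\infty(Q)$. By the Hahn--Banach theorem there is
$u\in L^2(Q)$ with
\begin{equation}\label{eq:L2sol}
Pu=f\ \text{ in }Q,\qquad\|u\|_{L^2(Q)}\le C\|\jp{D_t}^{-q}f\| .
\end{equation}
The function $u$ is smooth. Fix $\chi\in G_0^2(Q)$ equal to $1$ near $Q_0$,
and set $U=\chi u$.

By Lemma \ref{lem:isolated} and Theorem \ref{th:main}(i), $u$ is of class
$G^2$ in $Q\setminus\{0\}$. Lemma \ref{lem:cauchy}, applied to
$g=-\int_0^x(x-x')f(x',t)\,dx'$, gives a solution of $Pw=f$ near the origin
with $|\partial_t^kw|\le C^{k+1}k!^2$. Applying \eqref{eq:absurd} to
$u-w$, we conclude that $\|\partial_t^kU\|\le C^{k+1}k!^s$ for some
$s<s_0$, with $s$ and $C$ depending on $u$. Hence
$e^{2\phi(D_t)}U\in L^2$. Since $U\in H^\infty$, the Cauchy--Schwarz
inequality shows that $e^{\phi(D_t)}U\in\cE$.

We may thus apply Proposition \ref{prop:pde} to $e^{j\phi(D_t)}U$. For
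$j=0$ we use case (I) with $k=0$. For $j=1$ we use case (II) and Lemma
\ref{lem:conj}. By \eqref{eq:norms},
$$
\|\jp{D_t}^qe^{j\phi(D_t)}U\|\le C\Big(\|\jp{D_t}^{-q}e^{j\phi(D_t)}f\|
+\|e^{\phi(D_t)}[P,\chi]u\|+\|u\|_{L^2(Q)}\Big),
$$
where $C$ does not depend on $u$.

Consider the Banach space of all $u\in L^2(Q)$ with $Pu=0$ in
$Q\setminus Q_0$. For such $u$ we have $[P,\chi]u\in G_0^2$, by Theorem
\ref{th:main}(i). As $\gamma<\frac12$, the map
$u\mapsto e^{\phi(D_t)}[P,\chi]u$ takes this space into $L^2$. Its graph is
closed, so it is bounded. Now \eqref{eq:both} follows from
\eqref{eq:L2sol}.
\end{proof}

Let $0\ne v_0\in\cV$ satisfy $\cH(z_0)v_0=0$, and choose $F\in G_0^2(\R)$
with $\int Fv_0\,dy\ne0$. For large $\lambda>0$ we introduce the variables
$$
y=\lambda^qx,\qquad\eta=\lambda^{1-\gamma}t .
$$
Let $\chi_0(t)\in G_0^2(\R)$ be equal to $1$ near $0$ and have small
support. We apply Lemma \ref{lem:solve} to
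$$
f_\lambda=\chi_0(t)\,\lambda^{2q}e^{i\lambda t}F(y)G(\eta),\qquad
G(\eta)=e^{-\eta^2},
$$
and write the resulting function as
$U_\lambda=e^{i\lambda t}W_\lambda(y,\eta)$.

Let a hat denote the Fourier transform in $\eta$, with dual variable
$\sigma$. Then $\tau=\lambda+\lambda^{1-\gamma}\sigma$. Put
$$
A_\lambda(\sigma)=(\jp\tau/\lambda)^q,\qquad
\Phi_\lambda(\sigma)=\phi(\tau)-\phi(\lambda).
$$
As $\lambda\to\infty$ we have $A_\lambda\to1$ and
$\Phi_\lambda\to M\sigma$, locally uniformly. Moreover, uniformly in
$\lambda$,
\begin{equation}\label{eq:weights}
A_\lambda^{-1}\le C\jp\sigma,\qquad\Phi_\lambda\le M|\sigma|+C .
\end{equation}
The first inequality is clear for $|\sigma|\le\lambda^\gamma/2$, and
otherwise $A_\lambda^{-1}\le\lambda^q\le\lambda^\gamma\le2|\sigma|$. The
second follows from the concavity of $\tau^\gamma$.

By Lemma \ref{lem:conj}, the factor $\chi_0$ may be dropped on the right
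hand side of \eqref{eq:both}. In the new variables we obtain, for $j=0,1$,
\begin{equation}\label{eq:Wbound}
\|A_\lambda e^{j\Phi_\lambda}\hat W_\lambda\|_{L^2(\R^2)}
\le C\|A_\lambda^{-1}e^{j\Phi_\lambda}F\hat G\|_{L^2(\R^2)}\le C .
\end{equation}
In particular $\jp\sigma^{-1}\hat W_\lambda$ is bounded in $L^2$. It
converges weakly to some $\jp\sigma^{-1}\hat W$ along a sequence
$\lambda\to\infty$. Passing to the limit in \eqref{eq:Wbound} on bounded
intervals of $\sigma$, we find
\begin{equation}\label{eq:W}
(1+e^{M\sigma})\hat W\in L^2(\R^2).
\end{equation}

In the variables $(y,\eta)$ the operator
$\lambda^{-2q}e^{-i\lambda t}Pe^{i\lambda t}$ equals
$$
-\partial_y^2+\lambda^{1-2q}\,b(\lambda^{-q}y,\lambda^{\gamma-1}\eta)\,
(i+\lambda^{-\gamma}\partial_\eta)+\lambda^{-2q}c .
$$
By \eqref{eq:ml}, its coefficients converge to those of $\cH(i\eta)$, with
all their derivatives, on compact sets. Hence $\cH(i\eta)W=FG$ in the sense
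of distributions, that is,
\begin{equation}\label{eq:limit}
\cH(0)\hat W-\beta y^\ell\partial_\sigma\hat W=F\hat G .
\end{equation}

Since $0<\re z_0<M$, it follows from \eqref{eq:W} that the integral
$$
w=\frac1{2\pi}\int e^{z_0\sigma}\,\hat W(\cdot,\sigma)\,d\sigma
$$
converges absolutely in $L^2(\R)$. Test \eqref{eq:limit} against a function
in $C_0^\infty(\R_y)$, multiply by $e^{z_0\sigma}/2\pi$ and integrate by
parts in $\sigma$. The result is
$$
\cH(z_0)w=e^{z_0^2}F .
$$
Let $\chi_N(y)=\chi_0(y/N)$. The function $v_0$ is smooth, and
$w,v_0,v_0'\in L^2$. Therefore
$$
e^{z_0^2}\int Fv_0\,dy
=\lim_{N\to\infty}\int w\,\cH(z_0)(\chi_Nv_0)\,dy
=-\lim_{N\to\infty}\int w\,(2\chi_N'v_0'+\chi_N''v_0)\,dy=0 .
$$
This contradicts the choice of $F$. Hence \eqref{eq:absurd} is false, and
Theorem \ref{th:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:x}]
Suppose that the origin is not exceptional and $Pu=0$. Then $u\in G^2$, and
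in the notation of Appendix \ref{app:cauchy} we have $u=g+\cI u$ with
$g=u(0,t)+x\,\partial_xu(0,t)$. By Lemma \ref{lem:cauchy}, $u$ extends to a
bounded function holomorphic in $x$. Cauchy's inequalities give the
required bound.

Conversely, let $Pu=0$ and $|\partial_x^ku|\le C^{k+1}k!$ near the origin.
For small $|t|$, the function $u$ extends holomorphically to a fixed disc
$|x|<3r_1$, where it is bounded and continuous in $(x,t)$ and still solves
the equation. If $|t|$ is small, $b$ has no zeros on the annulus
$r_1\le|x|\le2r_1$, and there
$$
\partial_tu=b^{-1}(\partial_x^2u-cu).
$$
Let $d\le1$ be the distance to the boundary of the annulus. By Cauchy's
inequalities, a holomorphic function with $|w|\le d^{-2k}$ satisfies
$|\partial_x^2w|\le C(k+1)^2d^{-2k-2}$. Leibniz' formula and induction on
$k$ then give $|\partial_t^ku|\le C^{k+1}k!^2d^{-2k}$. Cauchy's formula on
the circle $|x|=3r_1/2$ yields \eqref{eq:tder} with $s=2$, so that
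$u\in G^2$ near the origin, as in Section \ref{sec:reg}. If this holds for
every solution, then $s_0=2$ by Theorem \ref{th:main}(ii).
\end{proof}

\appendix

\section{An Eigenvalue Problem}\label{app:eig}

We use the notation $\cV$, $\Sigma$ of Section \ref{sec:ode}, and here
$\|\cdot\|$ is the norm of $L^2(\R)$. The existence of an eigenvalue is
obtained by Keldysh's Phragm\'en--Lindel\"of argument; see
\cite[Chapter V]{gk}.

\begin{proposition}\label{prop:eig}
Let $m>2\ell+2$ and $\alpha,\beta\in\R\setminus\{0\}$. Then $\Sigma$ is
discrete, is not empty, and does not meet the imaginary axis. If $\ell$ is
odd or $\beta<0$, it contains a point with positive real part.
\end{proposition}

\begin{proof}
Let $\kappa_0$ be a smooth real function equal to the sign of
$\alpha y^m$ for $|y|\ge1$. Since $2\ell\le m$, an integration by parts
gives
\begin{equation}\label{eq:garding}
\re\jp{\cH(z)v,(1+i\kappa_0)v}\ge C^{-1}\|v\|_\cV^2-C\jp z^2\|v\|^2,
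\qquad v\in\cV .
\end{equation}
Multiplication by $1+i\kappa_0$ is an automorphism of $\cV$, and the
inclusion $\cV\subset L^2$ is compact. By the Lax--Milgram lemma,
$\cH(z):\cV\to\cV'$ is a Fredholm operator of index zero.

For imaginary $z$ we have $\re\jp{\cH(z)v,v}=\|v'\|^2$. By scaling,
$$
\|v\|^2\le\eps\int|y|^m|v|^2\,dy+C\eps^{-2/m}\|v'\|^2,\qquad\eps>0 .
$$
We insert this in \eqref{eq:garding}, with $\eps$ a small multiple of
$\jp z^{-2}$. It follows that $\cH(z)$ is invertible and
\begin{equation}\label{eq:axis}
\|\cH(z)^{-1}\|_{\cV'\to\cV}\le C\jp z^4,\qquad\re z=0 .
\end{equation}

Write $\cH(z)=\cH(0)(1+zS)$, where $S=\cH(0)^{-1}\beta y^\ell$ acts on
$\cV$. To estimate its singular values, let $J:\cV\to L^2$ be
multiplication by $\jp y^{\ell/2}$. For $Y\ge1$, divide $[-Y,Y]$ into
$O(Y^{1+m/2})$ intervals of length at most $Y^{-m/2}$. If $v$ has mean zero
on each of them, then $\|Jv\|\le CY^{(\ell-m)/2}\|v\|_\cV$. Therefore
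$s_n(J)\le Cn^{-(m-\ell)/(m+2)}$. Multiplication by $y^\ell$, as a map from
$\cV$ to $\cV'$, is the product of $J$, a bounded operator and the
transpose of $J$. Hence
$$
s_n(S)\le Cn^{-1/\nu},\qquad\nu=\frac{m+2}{2(m-\ell)}<1 .
$$
In particular $S$ is of trace class, and $\Sigma$ is discrete.

For a trace class operator one has \cite[Chapter V, Theorem 5.1]{gk}
$$
\|(1+zS)^{-1}\|\le|\det(1+zS)|^{-1}\prod_n\big(1+|z|s_n(S)\big),
$$
where the determinant is the product of the numbers $1+z\lambda_n$ over the
nonzero eigenvalues $\lambda_n$ of $S$. Suppose that $\Sigma$ is empty.
Then the determinant is $1$, and $(1+zS)^{-1}$ is an entire function of
norm at most $\exp(C|z|^\nu)$. By \eqref{eq:axis} it grows polynomially on
the imaginary axis. As $\nu<1$, the Phragm\'en--Lindel\"of theorem in the
two half-planes shows that it is a polynomial. Then $S$ is nilpotent, which
is impossible because $S$ is injective.

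Finally, let $\cH(z)v=0$ with $0\ne v\in\cV$. Then
$$
\|v'\|^2+\beta\re z\int y^\ell|v|^2\,dy=0 .
$$
If $\ell$ is even and $\beta<0$, this gives $\re z>0$. Let $\ell$ be odd.
If $m$ is even, $v(-y)$ is in the kernel of $\cH(-z)$. If $m$ is odd,
$\overline{v(-y)}$ is in the kernel of $\cH(-\bar z)$. In both cases
$\Sigma$ has points on each side of the imaginary axis.
\end{proof}

\section{Solution of a Cauchy Problem}\label{app:cauchy}

We record the classical solution of the Cauchy problem in the $x$
direction for data of class $G^2$ in $t$. Put
$$
\cI w(x,t)=\int_0^x(x-x')\,(b\,\partial_t+c)w(x',t)\,dx' .
$$

\begin{lemma}\label{lem:cauchy}
Let $g$ and all its $t$-derivatives be continuous near the origin, with
$|\partial_t^kg|\le NA^kk!^2$. Then $w=\sum_{n\ge0}\cI^ng$ converges near
the origin, satisfies bounds of the same type, and is the only such
solution of $w=g+\cI w$. In particular
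$$
Pw=-\partial_x^2g,\qquad w(0,t)=g(0,t).
$$
If $g$ extends holomorphically in $x$ with the same bounds, so does $w$.
\end{lemma}

\begin{proof}
Let $|\partial_t^ib|+|\partial_t^ic|\le C_0^{i+1}i!$ with $C_0\geq1$. We
may assume that $A\ge2C_0$. Leibniz' formula and induction on $n$ give
$$
|\partial_t^k\cI^ng|\le N(2C_0A)^n\frac{|x|^{2n}}{(2n)!}A^k(k+n)!^2
\le N\big(8C_0A|x|^2\big)^n(4A)^kk!^2 .
$$
This proves convergence for small $|x|$, and also for complex $x$ when $g$
is holomorphic. The same estimate, applied to the difference of two
solutions, proves uniqueness.
\end{proof}

\section{Conjugation by a Gevrey Weight}\label{app:conj}

Here $b$, $c$ are the extended coefficients of Section \ref{sec:pde}, and
$\phi$ is given by \eqref{eq:phi}, with $\gamma<\frac12$.

\begin{lemma}\label{lem:conj}
On $\cE$ we have
$$
e^{\phi(D_t)}Pe^{-\phi(D_t)}=-\partial_x^2+b\,\partial_t+b_t\,\mu(D_t)+E,
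\qquad\mu(\tau)=\tau\phi'(\tau),
$$
where $E$ is bounded on $L^2$. Moreover, multiplication by a function
$\chi_0(t)\in G_0^2(\R)$ is bounded with respect to the norms
$\|\jp{D_t}^{-q}e^{j\phi(D_t)}\cdot\|$, $j=0,1$.
\end{lemma}

\begin{proof}
We have $|\phi(\tau)-\phi(\tau')|\le C\jp{\tau-\tau'}^\gamma$ and
$|\phi''|+\phi'^2\le C\jp\tau^{-1}$. By Taylor's formula,
$$
e^{\phi(\tau)-\phi(\tau')}
=1+(\tau-\tau')\phi'(\tau')+(\tau-\tau')^2\,\Gamma(\tau,\tau'),
$$
where $\Gamma$ is smooth and
$|\Gamma|\le C\jp{\tau'}^{-1}\exp(C\jp{\tau-\tau'}^\gamma)$.

After Fourier transformation in $t$, the operator
$e^{\phi(D_t)}b\,\partial_te^{-\phi(D_t)}$ has the kernel
$$
(2\pi)^{-1}\,\hat b(x,\tau-\tau')\,i\tau'\,e^{\phi(\tau)-\phi(\tau')} .
$$
The first two terms of the expansion give $b\,\partial_t$ and
$b_t\,\mu(D_t)$. The third gives the kernel
$$
-(2\pi)^{-1}\,\widehat{\partial_t^2b}(x,\tau-\tau')\,i\tau'\,\Gamma(\tau,\tau').
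$$
The function $\partial_t^2b$ is of class $G_0^{3/2}$ in $t$, uniformly in
$x$. Hence this kernel is $O(\exp(-|\tau-\tau'|^{2/3}/C))$, and it defines
a bounded operator by Young's inequality. The term $c$ is treated in the
same way, without the factor $i\tau'$; all three resulting operators are
bounded.

The last assertion also follows from Young's inequality, because
$|\hat\chi_0(\tau)|\le C\exp(-|\tau|^{1/2}/C)$ and $\gamma<\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg} M. S. Baouendi and P. Grisvard, \emph{Sur une \'equation
d'\'evolution changeant de type}, J. Funct. Anal. \textbf{2} (1968),
352--367.

\bibitem{bm21} A. Bove and M. Mughetti, \emph{Optimal Gevrey regularity for
certain sums of squares in two variables}, arXiv preprint, 2021.

\bibitem{bm26} A. Bove and M. Mughetti, \emph{Gevrey regularity for a sum
of two squares in two variables}, arXiv:2610.35427.

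\bibitem{bt} A. Bove and D. S. Tartakoff, \emph{Gevrey hypoellipticity for
sums of squares with a non-homogeneous degeneracy}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 1315--1320.

\bibitem{chinni} G. Chinni, \emph{On the sharp Gevrey regularity for a
generalization of the M\'etivier operator}, arXiv:2201.09446.

\bibitem{christ96} M. Christ, \emph{Analytic hypoellipticity in dimension
two}, arXiv:math/9602209.

\bibitem{christ97} M. Christ, \emph{Intermediate optimal Gevrey exponents
occur}, Comm. Partial Differential Equations \textbf{22} (1997), 359--379.

\bibitem{derridj} M. Derridj, \emph{Local estimates for H\"ormander's
operators with Gevrey coefficients and application to the regularity of
their Gevrey vectors}, Tunisian J. Math. \textbf{1} (2019), 321--345.

\bibitem{dz} M. Derridj and C. Zuily, \emph{Sur la r\'egularit\'e Gevrey
des op\'erateurs de H\"ormander}, J. Math. Pures Appl. \textbf{52} (1973),
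309--336.

\bibitem{fefferman} C. Fefferman, \emph{The uncertainty principle}, Bull.
Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem{gevrey13} M. Gevrey, \emph{Sur les \'equations aux d\'eriv\'ees
partielles du type parabolique}, J. Math. Pures Appl. (6) \textbf{9} (1913)
and \textbf{10} (1914).

\bibitem{gevrey18} M. Gevrey, \emph{Sur la nature analytique des solutions
des \'equations aux d\'eriv\'ees partielles}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{35} (1918), 129--190.

\bibitem{gk} I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Introduction to the
Theory of Linear Nonselfadjoint Operators}, Transl. Math. Monogr.
\textbf{18}, Amer. Math. Soc., 1969.

\bibitem{gpy} T. Gramchev, P. Popivanov and M. Yoshino, \emph{Critical
Gevrey index for hypoellipticity of parabolic operators and Newton
polygons}, Ann. Mat. Pura Appl. \textbf{170} (1996), 103--131.

\bibitem{hmm} S. Hashimoto, T. Matsuzawa and Y. Morimoto,
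\emph{Op\'erateurs pseudodiff\'erentiels et classes de Gevrey}, Comm.
Partial Differential Equations \textbf{8} (1983), 1277--1289.

\bibitem{hormander67} L. H\"ormander, \emph{Hypoelliptic second order
differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{hormanderI} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{matsuzawa} T. Matsuzawa, \emph{Gevrey hypoellipticity for Grushin
operators}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 775--799.

\bibitem{metivier} G. M\'etivier, \emph{Non-hypoellipticit\'e analytique
pour $D_x^2+(x^2+y^2)D_y^2$}, C. R. Acad. Sci. Paris \textbf{292} (1981),
401--404.

\bibitem{okaji} T. \=Okaji, \emph{On the Gevrey index for some hypoelliptic
operators}, J. Math. Kyoto Univ. \textbf{26} (1986), 387--402.

\bibitem{shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators
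with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\end{thebibliography}

\end{document}
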